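\documentclass{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gL}{\mathscr{L}}
\newcommand{\gG}{\mathscr{G}}
\newcommand{\gU}{\mathscr{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Fom}{\mathscr{F}_{\omega}}
\newcommand{\FomD}{\mathscr{F}_{\omega}^{\Delta}}
\newcommand{\FomJ}{\mathscr{F}_{\omega,J}^{\Delta}}
\newcommand{\ID}{\operatorname{Id}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\ii}{^{-1}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
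\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\mathrm{d}}

\title{Divergence of geometric normalizations\\ without small divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $F$ be an analytic local diffeomorphism of $(\R^2,0)$ whose linear
part is an irrational rotation. A ``geometric normalization'' of~$F$ is a
formal change of coordinates after which $F$ sends circles centered
at~$0$ to circles centered at~$0$. Chenciner, Sauzin and Wei proved that
generically all geometric normalizations diverge, and that a finite jet
of~$F$ can be prescribed under some assumptions on this jet or on the
rotation number. We give one short elementary proof for all their cases.
It applies to every jet and every irrational rotation number, because the
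divergence comes from a linear differential equation of Euler's type.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The radial normalization problem}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix an irrational number~$\om$ and put $\la\defeq e^{2\pi i\om}$. With
$z=x+iy$ as a coordinate on~$\R^2$, consider the set of formal
diffeomorphisms
\[
  \Fom\defeq\Big\{\,F(z)=\la z+\sum_{j+k\ge2}F_{jk}z^j\bar z^k
  \;\Big|\; F_{jk}\in\C\,\Big\}.
\]
We write $\nu(z)\defeq z\bar z$, and $\cO_d$ stands for a series in
$(z,\bar z)$ with no term of total degree less than~$d$. Such a series is
\emph{real} if it lies in $\R[[x,y]]$. For a series in one variable,
$\Re$ and $\Im$ act on the coefficients. A series is \emph{convergent} if
its coefficients grow at most exponentially with the degree. Let
\[
  \gL\defeq\{\,L\in\R[[x,y]]\mid L=\nu+\cO_3\,\},\qquad
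  \gG\defeq R+R^2\,\R[[R]];
\]
the second set is a group under composition.

\begin{definition}[\cite{CSW}]
Let $F\in\Fom$. A pair $(L,\Ga)\in\gL\times\gG$, or simply the
series~$L$, is ``$F$-admissible'' if
\begin{equation}\label{eqadm}
  L\circ F=\Ga\circ L.
\end{equation}
A series $\Phi=z+\cO_2$ is a ``formal geometric normalization'' of~$F$ if
$\nu\circ\Phi\circ F\circ\Phi\ii=\Ga\circ\nu$ for some $\Ga\in\gG$, that
is, if $|\Phi|^2$ is $F$-admissible.
\end{definition}

Equation~\eqref{eqadm} expresses that $F$ preserves the formal foliation
by the level curves of~$L$. If $\Phi$ converges, so does~$|\Phi|^2$.
Hence, when all the admissible series diverge, all the geometric
normalizations diverge. We shall see that the condition $\Ga\ne\ID$
depends on~$F$ only.

For $\De>0$, let $\FomD$ be the space of those $F\in\Fom$ for which
$\sum F_{jk}z^jw^k$ is holomorphic in the bidisc
$B_\De\defeq\{|z|<\De,\ |w|<\De\}$, with the topology of uniform
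convergence on compact subsets of~$B_\De$. For $N\ge1$ and an $N$-jet
$J(z)=\la z+\sum_{2\le j+k\le N}J_{jk}z^j\bar z^k$, let
\[
  \FomJ\defeq\{\,F\in\FomD\mid F=J+\cO_{N+1}\,\}.
\]
A property is \emph{generic} in a space if it holds on a dense $G_\delta$
subset of that space.

The main theorem of A.~Chenciner, D.~Sauzin and Q.~Wei
\cite[Theorem~1]{CSW} asserts that the divergence of all geometric
normalizations is generic in each of the following spaces:
\begin{itemize}
\item[(i)] $\FomD$;
\item[(i')] $\FomD\cap\{\Ga\ne\ID\}$;
\item[(ii)] $\FomJ$, if $|\la^k-1|\le1/k!$ for infinitely many~$k$;
\item[(iii)] $\FomJ$, if $J$ is holomorphic, $\om$ is not a Bruno number
  and $\De$ is small enough;
\item[(iv)] $\FomJ$, if $J$ is the jet of an area-preserving map.
\end{itemize}
Their proof constructs a ``balanced'' admissible series, which converges
as soon as any admissible series does. They apply to it the alternative
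of Yu.~Ilyashenko~\cite{I} and R.~P\'erez-Marco~\cite{PM1,PM2}, obtained
by potential theory, which reduces generic divergence to the existence of
one example. The examples have three different origins: C.~Genecand's
theorem on homoclinic orbits~\cite{G} for (i), (i') and~(iv), a small
divisor construction for~(ii), and L.~Geyer's extension~\cite{Ge} of
J.-C.~Yoccoz's non-linearizability theorem~\cite{Y} for~(iii).

We prove the following statement without using any of these results.

\begin{mainthm}\label{thmmain}
Let $\om$ be irrational, $\De>0$, $N\ge1$, and let $J$ be any $N$-jet
with linear part~$\la z$. For generic $F\in\FomJ$, every $F$-admissible
series diverges, and hence so does every formal geometric normalization
of~$F$. This property is also generic in $\FomJ\cap\{\Ga\ne\ID\}$.
\end{mainthm}

Taking $N=1$ gives (i) and~(i'). Taking $N\ge2$ gives (ii), (iii)
and~(iv), and shows that their assumptions on $\om$, $J$ and~$\De$ can be
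dropped. The same proof covers the symmetric version
\cite[Theorem~2]{CSW}, again without these assumptions.

\begin{mainthm}\label{thmodd}
If $J$ is odd, then Theorem~\ref{thmmain} also holds with $\FomJ$
replaced by its subspace of odd maps.
\end{mainthm}

The reason why one argument suffices is that a finite jet, even a
holomorphic or area-preserving one, is always conjugate to the jet of the
time-one map of a vector field with a \emph{weak focus}. At such a map,
the linearization of~\eqref{eqadm} comes from a differential equation
with an irregular singular point, like Euler's equation $R^2a'+a=R$.

Several of the ideas below are borrowed. Deducing divergence from the
divergence of a linearized equation is Ilyashenko's original
idea~\cite{I}, which P\'erez-Marco~\cite{PM1} relates to Poincar\'e. The
closest precedent for our method is the work of J.~Rib\'on~\cite{R} on
unipotent germs of $(\C^2,0)$. He attaches a one-variable series to a
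formal foliation, differentiates it along a polynomial family, and
replaces the resulting difference equation by a differential equation.
That a resonance causes divergence in the absence of small divisors is
classical for vector fields~\cite{B,MR}. For Gevrey upper bounds in the
case of one-resonant maps, see the recent paper of M.~Chatal and
L.~Stolovitch~\cite{CS}. All that we need is proved here, from Baire's
theorem, Lagrange interpolation and the basic properties of analytic
functions and flows.

\subsubsection*{Method and outline.}

\begin{enumerate}[--]
\item Section~\ref{secformal} attaches to~$F$ a one-variable
  series~$K_F$, the slope of its invariant foliation along the real axis.
  It takes the place of the balanced series of~\cite{CSW}.
\item Section~\ref{secgen} proves Theorem~\ref{thmmain}. An elementary
  form of the Ilyashenko--P\'erez-Marco (IPM) alternative is used twice:
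  to pass from a divergent first variation to an example, and to pass
  from this example to a dense set. As a by-product, we remove the
  arithmetic condition from \cite[Theorem~3]{CSW}.
\item Section~\ref{secodd} deals with odd maps, and
  Section~\ref{secquest} contains two questions.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The formal invariant foliation and its slope}\label{secformal}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Admissible pairs}

Call $L\in\gL$ \emph{resonant-free} if it contains no monomial~$\nu^n$
with $n\ge2$. The following lemma and its proof come from
\cite[Section~3.1]{CSW}.

\begin{lemma}\label{lemformal}
Each $F\in\Fom$ has exactly one admissible pair $(L^*,\Ga^*)$ with $L^*$
resonant-free. Each coefficient of $L^*$ and~$\Ga^*$ is a polynomial in
finitely many of the $F_{jk}$,~$\overline{F_{jk}}$. Every $F$-admissible
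pair has the form $(g\circ L^*,\,g\circ\Ga^*\circ g\ii)$ with $g\in\gG$.
\end{lemma}

\begin{proof}
Write $L=\nu+\sum_{r+s\ge3}L_{rs}z^r\bar z^s$ and
$\Ga=R+\sum_{n\ge2}\Ga_nR^n$, with complex unknowns. Then
$L\circ F-\Ga\circ L=\cO_3$, and its coefficient of $z^r\bar z^s$ is
\[
  (\la^{r-s}-1)L_{rs}+A_{rs}\quad\text{if $r\ne s$},\qquad
  -\Ga_r+A_{rr}\quad\text{if $r=s$}.
\]
Here $A_{rs}$ is a polynomial in the $F_{jk}$, $\overline{F_{jk}}$,
$L_{jk}$ with $j+k<r+s$ and the $\Ga_n$ with $2n<r+s$. As $\la$ is not a
root of unity, induction on $r+s$ gives a unique solution with $L_{nn}=0$
for all $n\ge2$, and it depends polynomially on~$F$. The complex
conjugate pair is also a solution, so the solution is real.

If $(L,\Ga)$ is admissible, so is $(g\circ L,\,g\circ\Ga\circ g\ii)$ for
every $g=R+\sum g_nR^n\in\gG$. The coefficient of~$\nu^n$ in $g\circ L$
is $g_n$ plus a real number which depends only on $L$ and
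$g_2,\dots,g_{n-1}$. We can therefore choose $g$ so that $g\circ L$ is
resonant-free, and the last assertion follows from uniqueness.
\end{proof}

In particular, $\Ga\ne\ID$ if and only if $\Ga^*\ne\ID$.

\subsection{The slope series $K_F$}

For $L\in\gL$, viewed as a series in $(x,y)$, we have
$\pa_xL(x,0)=2x+O(x^2)$ and $\pa_yL(x,0)=O(x^2)$. Replacing $L$ by
$g\circ L$ multiplies both by the invertible series $g'(L(x,0))$. By
Lemma~\ref{lemformal}, the following definition thus makes sense.

\begin{definition}
The ``slope series'' of $F\in\Fom$ is
\[
  K_F(x)\defeq\frac{\pa_yL(x,0)}{\pa_xL(x,0)}=\sum_{n\ge1}K_n(F)\,x^n,
\]
where $L$ is any $F$-admissible series.
\end{definition}

In the convergent case, $K_F(x)$ is the slope of the normal to the leaf
at the point $(x,0)$. For a series $f(z)$ without constant term and
$t\in\R$, put
\[
  f^{[t]}(z)\defeq t\ii f(tz)=\sum t^{j+k-1}f_{jk}z^j\bar z^k,
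\]
the last expression serving as the definition when $t=0$.

\begin{lemma}\label{lemslope}
\leavevmode
\begin{enumerate}[(i)]
\item If $F$ has a convergent admissible series, then $K_F$ converges.
\item $K_n(F)$ is a polynomial in finitely many of the
  $F_{jk}$,~$\overline{F_{jk}}$.
\item $K_n(F^{[t]})=t^nK_n(F)$ for real $t\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), compute $K_F$ from the convergent series. For~(ii), compute it
from~$L^*$. For~(iii), if $(L,\Ga)$ is admissible for~$F$, then
$\big(t^{-2}L(tz),\,t^{-2}\Ga(t^2R)\big)$ is admissible for~$F^{[t]}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generic divergence with a prescribed jet}\label{secgen}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The IPM alternative by interpolation}

\begin{definition}
A family $(F_t)_{t\in\R}$ in~$\Fom$ is ``regular'' if, for all $j,k$, the
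coefficient of $z^j\bar z^k$ in~$F_t$ is a polynomial in~$t$ of degree at
most $j+k-1$.
\end{definition}

Equivalently, the coefficients of~$F_t$ are polynomials in~$t$ and each
coefficient of~$F_t^{[1/t]}$ stays bounded as $t\to+\infty$. Rescaling
commutes with composition, so $(\Psi\circ F_t\circ\Psi\ii)$ is then also
regular, for any fixed $\Psi=z+\cO_2$.

The next proposition is the argument of \cite{I,PM1}. We only need it for
an interval of parameters, where Lagrange's formula can replace potential
theory.

\begin{proposition}\label{propIPM}
Let $(F_t)$ be regular. If $K_{F_t}$ converges for all~$t$ in some
interval of positive length, then $K_{F_t}$ and $\pa_tK_{F_t}$ converge
for all $t\in\R$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemslope}, $\kappa_n(t)\defeq K_n(F_t)$ is a polynomial and
$\kappa_n(t)=t^nK_n(F_t^{[1/t]})=O(t^n)$ as $t\to+\infty$. Hence
$\deg\kappa_n\le n$.

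The closed sets $\{\,t\mid|\kappa_n(t)|\le C^n\text{ for all }n\ge1\,\}$,
$C=1,2,\dots$, cover the given interval. By Baire's theorem, one of them
contains an interval $[\alpha,\alpha+\delta]$ with $\delta>0$.
Interpolate $\kappa_n$ at the points $\alpha+j\delta/n$, $0\le j\le n$.
For any $\rho>0$ and any complex~$t$ with $|t-\alpha|\le\rho$, we get
\[
  |\kappa_n(t)|\le
  \sum_{j=0}^n\frac{C^n(\rho+\delta)^n}{(\delta/n)^n\,j!\,(n-j)!}
  =\frac{n^n}{n!}\Big(\frac{2C(\rho+\delta)}{\delta}\Big)^{n}
  \le\Big(\frac{2eC(\rho+\delta)}{\delta}\Big)^{n}.
\]
By Cauchy's inequality, $|\kappa_n'(t)|$ obeys the same bound for
$|t-\alpha|\le\rho-1$.
\end{proof}

\subsection{A weak focus with prescribed jet}

Given a polynomial $h\in\C[R]$ with $h(0)=2\pi i\om$, consider the
differential equation $\dd z/\dd t=z\,h(|z|^2)$. Along its solutions,
$R=|z|^2$ satisfies
\[
  \dd R/\dd t=v(R),\qquad v(R)\defeq 2R\,\Re h(R)=O(R^2).
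\]
Let $\ga_t$ be the flow of~$v$ and put
\begin{equation}\label{equ}
  \Ga\defeq\ga_1,\qquad
  u\defeq\exp\int_0^1h\circ\ga_t\,\dd t,\qquad
  G(z)\defeq z\,u(z\bar z).
\end{equation}
Since $v(0)=0$, the maps $\ga_t$, $0\le t\le1$, are holomorphic on a
common disc around $0\in\C$, and $u(0)=\la$. The map~$G$ is the time-one
map of our equation. It is a convergent element of~$\Fom$, and
$\nu\circ G=\Ga\circ\nu$. The origin is a weak focus when $v\ne0$.

The next lemma is the classical normal form at finite order, embedded in
a flow as in F.~Takens~\cite{T}.

\begin{lemma}\label{lemjet}
Given an $N$-jet~$J$, there are a polynomial $\Psi=z+\cO_2$ and a
polynomial~$h$ as above such that $v\ne0$ and
$\Psi\circ J=G\circ\Psi+\cO_{N+1}$. If $J$ is odd, $\Psi$ can be taken
odd.
\end{lemma}

\begin{proof}
Start from $\Psi=\ID$ and $h=2\pi i\om$. Suppose inductively that
$D\defeq\Psi\circ J-G\circ\Psi$ is~$\cO_d$, with $2\le d\le N$, and
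compute modulo~$\cO_{d+1}$. Adding $c\,z^j\bar z^k$ to~$\Psi$, where
$j+k=d$, adds $c\,(\la^{j-k}-\la)z^j\bar z^k$ to~$D$. In this way we
remove from~$D$ every monomial of degree~$d$, except $z\nu^n$ if
$d=2n+1$.

Adding $cR^n$ to~$h$ changes~$v$, hence~$\ga_t$, by $O(R^{n+1})$.
By~\eqref{equ}, it multiplies $u$ by $1+cR^n+O(R^{n+1})$, so it adds
$-c\la z\nu^n$ to~$D$. This removes the remaining monomial and completes
the induction. If $J$ is odd, then $D$ is odd at each step, and only odd
monomials are added to~$\Psi$.

Finally, if $v=0$, add $R^N$ to~$h$. This changes $G$ by $\cO_{2N+1}$
only.
\end{proof}

From now on, $J$ is given and $\Psi$, $h$, $v$, $\ga_t$, $\Ga$, $u$, $G$
are fixed as in Lemma~\ref{lemjet}.

\subsection{An example obtained from Euler's equation}

All the divergence in this paper comes from the following fact. It is a
special case of B.~Malgrange's index theorem~\cite{M}, and we prove it
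directly.

\begin{lemma}\label{lemEuler}
Let $q\in\C[R]$ with $q(0)\ne0$. There is a divergent $a\in\C[[R]]$ such
that $va'+qa$ converges.
\end{lemma}

\begin{proof}
Let $k+1\ge2$ be the order of~$v$ at~$0$. Separate the polar part
of~$q/v$:
\[
  \frac qv=\frac{p}{R^{k+1}}+f',\qquad
  p=p_0+\dots+p_kR^k,\quad p_0\ne0,\quad f\text{ convergent}.
\]
For $a=e^{-f}\ph$ we have
$va'+qa=R^{-k-1}v\,e^{-f}\,(R^{k+1}\ph'+p\ph)$. Fix an integer
$M\ge|p_k|+1$. Since $p_0\ne0$ and $k\ge1$, the equation
\[
  R^{k+1}\ph'+p\ph=R^M
\]
has a formal solution $\ph=\sum_{n\ge M}\ph_nR^n$, with $\ph_M=1/p_0$. It
suffices to show that $\ph$ diverges. For $n\ge M$, the coefficient
of~$R^{n+k}$ gives
\[
  (n+p_k)\,\ph_n=-(p_{k-1}\ph_{n+1}+\dots+p_0\ph_{n+k}).
\]
Put $C\defeq|p_0|+\dots+|p_{k-1}|$. For each $n\ge M$ there is thus an
$n'\in\{n+1,\dots,n+k\}$ with $|\ph_{n'}|\ge(n-M+1)|\ph_n|/C$. Iterating
from $n_0=M$, we find indices~$n_j$ such that
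\[
  M+j\le n_j\le M+jk,\qquad|\ph_{n_j}|\ge j!\,C^{-j}|\ph_M|.
\]
Hence $\ph$ diverges.
\end{proof}

Integration along the flow turns this into a statement about a difference
equation. For $m\ge1$, define a linear operator on $\C[[R]]$ by
\[
  T_ma\defeq u^m\cdot(a\circ\Ga)-\Ga'\cdot a.
\]
It is injective, since it multiplies the lowest-order term of~$a$ by
$\la^m-1\ne0$.

\begin{lemma}\label{lemdiff}
For each $m\ge1$, there is a divergent $a\in\C[[R]]$ such that $T_ma$
converges.
\end{lemma}

\begin{proof}
Take for $a$ the series given by Lemma~\ref{lemEuler} with
$q\defeq mh-v'$; note that $q(0)=2\pi im\om\ne0$. Let
$w_t\defeq\exp\int_0^tq\circ\ga_\sigma\,\dd\sigma$. The variational
equation gives $\Ga'=\exp\int_0^1v'\circ\ga_t\,\dd t$, so $w_1=u^m/\Ga'$.
The identity
\[
  \pa_t\big(w_t\cdot(a\circ\ga_t)\big)
  =w_t\cdot\big((va'+qa)\circ\ga_t\big)
\]
holds coefficient by coefficient. Integrating it, we obtain
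\[
  T_ma=\Ga'\int_0^1w_t\cdot\big((va'+qa)\circ\ga_t\big)\,\dd t.
\]
For $R$ in a small disc independent of~$t$, the integrand is continuous
in $(t,R)$ and holomorphic in~$R$. So $T_ma$ converges.
\end{proof}

\begin{proposition}\label{propexample}
There is a convergent odd $E\in\Fom$ such that $E=G+\cO_{N+1}$ and $K_E$
diverges.
\end{proposition}

\begin{proof}
Choose an even $m\ge N+2$ and take $a$ as in Lemma~\ref{lemdiff}.
Replacing $a$ by~$ia$ if necessary, we may assume that $\Im a$ diverges.
Put $b\defeq T_ma$ and define $H$ through its complex conjugate:
\[
  \overline H\defeq-z^{m-1}\,b(\nu)/u(\nu),
  \qquad\text{so that}\quad G\,\overline H=-z^mb(\nu).
\]
The series $H$ is convergent, odd and~$\cO_{N+1}$, and the family
$G_t\defeq G+tH$ is regular. Let $(L_t^*,\Ga_t^*)$ be the pair attached
to~$G_t$ by Lemma~\ref{lemformal}. Its coefficients are polynomials
in~$t$, and it equals $(\nu,\Ga)$ at $t=0$. Denote by $(\dot L,\dot\Ga)$
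its derivative at $t=0$. Differentiating
$L_t^*\circ G_t=\Ga_t^*\circ L_t^*$ gives
\begin{equation}\label{eqlin}
  \dot L\circ G-\Ga'(\nu)\,\dot L
  =\dot\Ga(\nu)-2\Re\big(G\,\overline H\big)
  =\dot\Ga(\nu)+2\Re\big(z^mb(\nu)\big).
\end{equation}
As $\dot L$ is real and contains no monomial~$\nu^n$, we can write
$\dot L=2\Re\sum_{j\ge1}z^ja_j(\nu)$ with $a_j\in\C[[R]]$. The left-hand
side of~\eqref{eqlin} is then $2\Re\sum_{j\ge1}z^j\,(T_ja_j)(\nu)$.
Comparing the monomials $z^j\nu^n$, we get $T_ma_m=b$ and $T_ja_j=0$ for
$j\ne m$. By injectivity,
\begin{equation}\label{eqLdot}
  \dot L=2\Re\big(z^ma(\nu)\big).
\end{equation}
Since $\pa_x\nu(x,0)=2x$ and $\pa_y\nu(x,0)=0$, it follows that
\[
  \pa_tK_{G_t}(x)\big|_{t=0}=\frac{\pa_y\dot L(x,0)}{2x}
  =-m\,x^{m-2}\,\Im a(x^2),
\]
which diverges. By Proposition~\ref{propIPM}, $K_{G_t}$ diverges for some
real~$t$, and we take $E\defeq G_t$.
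\end{proof}

\subsection{Proof of Theorem~\ref{thmmain}}\label{secproof}

Let
\[
  \gU\defeq\{\,F\in\FomJ\mid K_{\Psi\circ F\circ\Psi\ii}
  \text{ diverges}\,\}.
\]
If $L$ is a convergent $F$-admissible series, then $L\circ\Psi\ii$ is a
convergent admissible series for $\Psi\circ F\circ\Psi\ii$. By
Lemma~\ref{lemslope}(i), this cannot happen for $F\in\gU$.

\medskip

\noindent\textbf{$\gU$ is a $G_\delta$ set.} Taylor coefficients are
continuous on~$\FomJ$, so by Lemma~\ref{lemslope}(ii) the sets in braces
below are open:
\[
  \gU=\bigcap_{C=1}^\infty\ \bigcup_{n=1}^\infty
  \big\{\,F\;\big|\;|K_n(\Psi\circ F\circ\Psi\ii)|>C^n\,\big\}.
\]

\noindent\textbf{$\gU$ is dense.} Let $P\in\FomJ$. With $E$ as in
Proposition~\ref{propexample}, put
\[
  Q\defeq\Psi\ii\circ E\circ\Psi-P,\qquad F_t\defeq P+Q^{[t]}.
\]
The series $Q$ converges, and $Q=\cO_{N+1}$ by Lemma~\ref{lemjet}. So
$Q^{[t]}$ extends holomorphically to~$B_\De$ for small~$t$, and tends
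to~$0$ uniformly there as $t\to0$. In other words, $F_t\in\FomJ$ for
small~$t$ and $F_t\to P$.

The family $(F_t)$ is regular, hence so is
$(\Psi\circ F_t\circ\Psi\ii)$. At $t=1$ the latter equals~$E$, whose
slope series diverges. By Proposition~\ref{propIPM}, every interval
$(0,\eps)$ contains a~$t$ for which the slope series of
$\Psi\circ F_t\circ\Psi\ii$ diverges. Thus $P$ lies in the closure
of~$\gU$.

\medskip

\noindent\textbf{The condition $\Ga\ne\ID$.} The coefficients of~$\Ga^*$
are continuous functions of~$F$ by Lemma~\ref{lemformal}, so
$\{\Ga^*\ne\ID\}$ is open in~$\FomJ$. Its intersection with~$\gU$ is
therefore a dense $G_\delta$ subset of it. (This open set is itself
dense: adding $\eps\la z\nu^N$ to~$F$, with $\eps$ real, adds $2\eps$ to
the coefficient of~$R^{N+1}$ in~$\Ga^*$.) \qed

\subsection{The same argument for the foliation involution}

This subsection is not needed for Theorems~\ref{thmmain}
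and~\ref{thmodd}. Let $L$ be $F$-admissible and write $L(x,0)=\ell(x)^2$
with $\ell\in\gG$. Then $\tau_F\defeq\ell\ii\circ(-\ell)$ is the only
series $-x+O(x^2)$ such that
\begin{equation}\label{eqtau}
  L(\tau_F(x),0)=L(x,0).
\end{equation}
By Lemma~\ref{lemformal}, it does not depend on~$L$. This is the
``foliation involution'' of~\cite{CSW}, where its generic divergence is
proved when $|\la^k-1|\le1/k!$ for infinitely many odd~$k$.

\begin{mainthm}
For every irrational~$\om$ and every $\De>0$, the series $\tau_F$
diverges for generic $F\in\FomD$.
\end{mainthm}

\begin{proof}
The series $1+\tau_F(x)/x$ has the three properties of
Lemma~\ref{lemslope}, for the same reasons. It can therefore replace
$K_F$ in Proposition~\ref{propIPM} and in Section~\ref{secproof}, where
we take $N=1$ and $\Psi=\ID$. It remains to supply the example~$E$, which
need not be odd.

Construct $G_t$ as in the proof of Proposition~\ref{propexample}, but
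with $m=3$ and $\Re a$ divergent. By~\eqref{eqLdot},
$\dot L(x,0)=2x^3\Re a(x^2)$. Let
$\dot\tau\defeq\pa_t\tau_{G_t}|_{t=0}$. Since $\tau_G(x)=-x$,
differentiating~\eqref{eqtau} gives
$\dot L(-x,0)-2x\,\dot\tau(x)=\dot L(x,0)$. Hence
$\dot\tau(x)=-2x^2\Re a(x^2)$ diverges, and so does $\tau_{G_t}$ for
some~$t$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The case of odd maps}\label{secodd}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem~\ref{thmodd}]
Take $\Psi$ odd in Lemma~\ref{lemjet}. The map~$E$ of
Proposition~\ref{propexample} is odd. Hence, if $P$ is odd in
Section~\ref{secproof}, so are $Q$ and all the~$F_t$. The odd elements
of~$\gU$ thus form a dense $G_\delta$ subset of the space of odd elements
of~$\FomJ$. The open condition $\Ga\ne\ID$ is treated as before.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
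\section{Two questions}\label{secquest}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\noindent\textbf{Question 1.} By Theorem~\ref{thmmain}, maps with the jet
considered in \cite[Question~1]{CSW} and with no convergent geometric
normalization exist for every irrational~$\om$. That question asks for an
explicit one, which our proof does not give. Can one exhibit a value
of~$t$ for which $K_{G+tH}$ diverges?

\medskip

\noindent\textbf{Question 2.} Lemma~\ref{lemEuler} produces factorial
growth at a rate governed by the order of the weak focus. For a generic
map with $\Ga\ne\ID$, what is the exact growth of~$K_n(F)$, and how does
it depend on the arithmetic of~$\om$?

\end{document}
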